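\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Splitting of Stiefel fibrations]{Stiefel fibrations that split after looping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the fibration of a real, complex or quaternionic Stiefel manifold over a smaller one. We show that the loop space of the total space is homotopy equivalent to the product of the loop spaces of the fibre and the base if and only if the fibration has a cross-section. This settles the loop space form of James's decomposability problem for all Stiefel fibrations. As a consequence, when the base consists of frames of at least two vectors, we determine when the total space itself is homotopy equivalent to the product of the fibre and the base.
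\end{abstract}

\maketitle

\section{Introduction}
A basic question about a fibration $F\to E\to B$ is how far $E$ is from the product $F\times B$. James studied this decomposability problem in a series of papers \cite{J70, J71, J75}, with Stiefel manifolds among the main examples. We consider it at the level of loop spaces, and say that the fibration is \emph{decomposable} if there is a homotopy equivalence
\[
\Omega E\simeq \Omega F\times \Omega B.
\]
The equivalence is not required to be multiplicative, or to be related to the maps in the fibration.

A fibration with a cross-section is decomposable, but the converse often fails. Fibrations that acquire a section only after looping were studied systematically by Theriault \cite{Th}. Huang \cite{Hu} showed that most linear sphere bundles over simply connected $4$-manifolds are decomposable, and Shen \cite{Sh} extended this to highly connected Poincar\'e complexes. Over such a base an obstruction carried by the top cell can disappear after looping. For Stiefel manifolds, Beben \cite{Be} obtained loop space decompositions after localization at a prime, and Miller \cite{Mi} and Arone \cite{Ar} obtained stable splittings.

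Here we decide which Stiefel fibrations are decomposable. Let $\K$ be $\R$, $\CC$ or $\HH$, let $d=\dim_\R\K$, and let $O_{n,k}$ be the manifold of orthonormal $k$-frames in $\K^n$. When $\K=\R$ we also write $V_{n,k}$. For $1\leq l<k\leq n$, forgetting the last $k-l$ vectors gives a fibre bundle
\begin{equation}\label{stiefeleq}
O_{n-l,k-l}\stackrel{i}{\longrightarrow} O_{n,k}\stackrel{p}{\longrightarrow} O_{n,l}.
\end{equation}
The following theorem is proved in Section \ref{sec: main}.

\begin{theorem}\label{mainthm}
The fibration \eqref{stiefeleq} is decomposable if and only if it has a cross-section. For $l\geq 2$ this happens exactly in the following cases:
\begin{itemize}
\item $\K=\R$ or $\CC$, and $(k,l)=(n,n-1)$;
\item $\K=\R$, and $(n,k,l)=(7,3,2)$ or $(8,4,3)$.
\end{itemize}
\end{theorem}

The problem of cross-sections is classical. For $l=1$ it was solved by Adams \cite{Ad2}, Atiyah and Todd \cite{AT}, Adams and Walker \cite{AW}, and Sigrist and Suter \cite{SS}, and in this case Theorem \ref{mainthm} is elementary. For $l\geq 2$ the real cross-sections were determined by Eckmann \cite{Ec} and G.~W.~Whitehead \cite{Wh}, together with the Hopf invariant one theorem \cite{Ad1}, and the complex ones by Suter \cite{Su}. Theorem \ref{mainthm} strengthens these non-existence results: looping creates no new splittings, not even abstract ones. We are not aware of an earlier complete classification. The theorem also leads to the answer before looping.

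\begin{corollary}\label{productcor}
Let $l\geq 2$. Then $O_{n,k}\simeq O_{n-l,k-l}\times O_{n,l}$ if and only if $\K=\R$ or $\CC$ and $(k,l)=(n,n-1)$.
\end{corollary}

Most of the work concerns the sphere bundles
\begin{equation}\label{threeeq}
S^{d(N-2)-1}\stackrel{i}{\longrightarrow} O_{N,3}\stackrel{p}{\longrightarrow} O_{N,2}.
\end{equation}
We say that a fibration $E\to B$ \emph{lifts suspensions} if every map $\Sigma A\to B$, with $A$ a $2$-connected finite complex, lifts to $E$. Decomposable Stiefel fibrations have this property by Proposition \ref{liftprop}.

\begin{theorem}\label{threethm}
Let $N\geq 3$ and $(\K,N)\neq(\R,4)$. If the bundle \eqref{threeeq} lifts suspensions, then $(\K,N)$ is $(\R,3)$, $(\R,7)$ or $(\CC,3)$.
\end{theorem}

The difficult cases are $\K=\R$ with $N\equiv 3 \bmod 4$, and $\K=\CC$ with $N\equiv 3\bmod 24$. There the bundle has a section over the complement of a point, so the only obstruction is a class $\theta$ carried by the top cell. We show that it survives looping by comparing two properties of $\theta$. A local version of Eckmann's passage from vector products to multiplications on spheres shows that $\theta$ is a desuspension of a Whitehead square. On the other hand, if the bundle lifts suspensions, then $\theta$ factors through the suspended smash square of a two-cell complex. These properties are incompatible outside the listed cases. The argument uses a single looping in an essential way, and we do not know whether these two families split after looping twice.

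Section \ref{sec: lift} passes from decomposability to the lifting property. Section \ref{sec: top} establishes the two properties of $\theta$. Theorem \ref{threethm} is proved in Section \ref{sec: three}, one field at a time, and Theorem \ref{mainthm} and Corollary \ref{productcor} are deduced in Section \ref{sec: main}.

\section{Lifting maps from suspensions}
\label{sec: lift}
In this section we extract information about the maps in \eqref{stiefeleq} from an arbitrary equivalence of loop spaces. We do this by counting homotopy classes, so we need test spaces for which the sets to be counted are finite. A \emph{torsion complex} will mean a simply connected finite complex with finite reduced integral homology.

We use the following properties of the profinite completion $X\to\widehat X$ of a simply connected space of finite type \cite{Sul, BK}.
\begin{itemize}
\item A map from a $CW$ complex to $\widehat X$ is null homotopic if it is so on every finite subcomplex.
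\item A map which is a mod $p$ homology isomorphism for all primes $p$ induces a bijection on $[-,\widehat X]$.
\item The map $[A,X]\to[A,\widehat X]$ is injective for every finite complex $A$.
\end{itemize}

\begin{lemma}\label{detectlemma}
Let $A$ be a $2$-connected finite complex, and let $X$ be a connected space with finitely generated higher homotopy groups. If $g: A\to X$ is essential, then there is a map $K\to A$ from a torsion complex whose composite with $g$ is essential.
\end{lemma}
\begin{proof}
Passing to the universal cover, we may suppose that $X$ is simply connected. Let $T$ be the homotopy fibre of the rationalization $A\to A_\Q$. It is simply connected and its homotopy groups are torsion. The fibre $\Omega A_\Q$ of $T\to A$ is connected and rational, so $T\to A$ is a mod $p$ homology isomorphism for every $p$.

Choose a $CW$ model of $T$ whose $1$-skeleton is a point, and let $L$ be a finite subcomplex. We claim that $L\to T$ factors through a torsion complex. Suppose that $j>0$ is the least degree with $H_j(L;\Q)\neq 0$. By the rational Hurewicz theorem some class in $\pi_j(L)$ has nonzero image in $H_j(L;\Q)$. A nonzero multiple of it vanishes in $T$. Attaching a cell along this multiple lowers the total rational Betti number of $L$ by one, and the map to $T$ extends. Repeating this proves the claim.

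Now suppose that $g$ is null homotopic on every torsion complex mapping to $A$. By the claim, $T\to A\to \widehat X$ is null homotopic on every finite subcomplex. The three properties above show in turn that $T\to\widehat X$, $A\to\widehat X$ and $g$ are null homotopic.
\end{proof}

\begin{proposition}\label{liftprop}
If the fibration \eqref{stiefeleq} is decomposable, then it lifts suspensions.
\end{proposition}
\begin{proof}
Write the fibration as $F\to E\to B$. These spaces are compact homogeneous spaces, so their homotopy groups are finitely generated. For a pointed complex $K$ there is a natural exact sequence
\[
[\Sigma K,F]\stackrel{i_\ast}{\longrightarrow}[\Sigma K,E]\stackrel{p_\ast}{\longrightarrow}[\Sigma K,B]\stackrel{\partial}{\longrightarrow}[K,F],
\]
in which $i_\ast$ and $p_\ast$ are homomorphisms. Let $K$ be a torsion complex. The three groups are then finite by obstruction theory. The equivalence $\Omega E\simeq\Omega F\times\Omega B$ shows that the order of the second is the product of the orders of the first and the third. By exactness $p_\ast$ is onto, and so $\partial$ is trivial.

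Let $A$ be a $2$-connected finite complex and $f\in[\Sigma A,B]$. By naturality, $\partial f: A\to F$ is null homotopic on every torsion complex mapping to $A$. Hence $\partial f$ is null homotopic by Lemma \ref{detectlemma}, and $f$ lifts.
\end{proof}

Unlike decomposability, the lifting property is easily seen to pass to smaller Stiefel fibrations.

\begin{lemma}\label{inheritlemma}
Suppose that \eqref{stiefeleq} lifts suspensions. Then
\begin{enumerate}
\item $i_\ast:\pi_r(O_{n-l,k-l})\to\pi_r(O_{n,k})$ is injective for $r\geq 3$;
\item $O_{n-l+r,\,r+j}\to O_{n-l+r,\,r}$ lifts suspensions for $1\leq r\leq l$ and $1\leq j\leq k-l$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), $p_\ast$ is onto on $\pi_{r+1}$ because $S^r$ is $2$-connected. For (2), the map $p$ factors through $O_{n,l+j}$, so $O_{n,l+j}\to O_{n,l}$ lifts suspensions. The property is preserved by pullbacks. The bundle in (2) is the restriction to the subspace of $O_{n,l}$ where the first $l-r$ vectors are fixed.
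\end{proof}

\section{The obstruction on the top cell}
\label{sec: top}
In this section $S^q\stackrel{i}{\to}E\stackrel{p}{\to}B$ denotes the bundle \eqref{threeeq}. We put
\[
q=d(N-2)-1,\qquad a=q+d,\qquad z=2a+d-1,\qquad s=q+3d,
\]
and assume that
\begin{equation}\label{rangeeq}
N\geq 6 \ \text{ if }\K=\R,\qquad N\geq 4 \ \text{ if }\K=\CC,\qquad N\geq 3 \ \text{ if }\K=\HH.
\end{equation}
Then $a\geq 4$ and $a\geq d+2$. The base $B$ is an $S^a$-bundle over $S^{a+d}$, so it has a cell structure
\[
B=P\cup_\gamma e^{z+1},\qquad P=S^a\cup e^{a+d}.
\]
By the Freudenthal theorem $P\simeq\Sigma P'$, where $P'=S^{a-1}\cup e^{a+d-1}$ is $2$-connected. In particular, if the bundle lifts suspensions, then it has a section over $P$.

Let $\sigma$ be any section over $P$. Trivialize the pullback of the bundle to the characteristic disc of the top cell. On the boundary of this disc $\sigma$ defines a class
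\[
\theta(\sigma)\in\pi_z(S^q),\qquad\text{with}\quad i\circ\theta(\sigma)=\sigma\circ\gamma \ \text{ in }\pi_z(E).
\]
Let $w_s=[\iota_s,\iota_s]\in\pi_{2s-1}(S^s)$ be the Whitehead square. Note that $z+3d=2s-1$.

\begin{lemma}\label{whiteheadlemma}
For every section $\sigma$ over $P$ we have $\Sigma^{3d}\theta(\sigma)=\pm w_s$.
\end{lemma}
\begin{proof}
Regard $\K^N$ as a right vector space with $\langle x,y\rangle=\sum\bar x_jy_j$. Then $E$ is the sphere bundle of the vector bundle $\xi$ whose fibre $\xi_b$ at $b=(e_1,e_2)$ is the orthogonal complement of $e_1$ and $e_2$. Extend $\sigma$ radially over the top cell to a continuous section $v$ of $\xi$. It vanishes only at the centre $b_0$ of the cell, where its local class is $\theta(\sigma)$.

For $x,y\in\K^N$ let $\Delta=(|x|^2|y|^2-|\langle x,y\rangle|^2)^{1/2}$. If $\Delta\neq 0$, put $x\times y=\Delta\, v(b)$, where $b\in B$ is obtained from $(x,y)$ by the Gram--Schmidt process. Otherwise put $x\times y=0$. This is continuous, since $v$ is bounded. Following the classical construction \cite{Ec}, regard $S^s$ as the unit sphere of $\K\oplus\K^N$, and define $\mu: S^s\times S^s\to\K\oplus\K^N$ by
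\[
\mu\big((\lambda,x),(\kappa,y)\big)=\big(\lambda\kappa-\langle y,x\rangle,\ y\lambda+x\bar\kappa+x\times y\big).
\]
The vector $x\times y$ is orthogonal to $x$ and $y$. The remaining cross terms in $|\mu|^2$ are $-2\operatorname{Re}(\bar\kappa\bar\lambda\langle y,x\rangle)$ and $2\operatorname{Re}(\bar\lambda\langle y,x\rangle\bar\kappa)$, which cancel for each of the three fields. Therefore
\[
|\mu|^2=1-\Delta^2+|x\times y|^2 .
\]
We have $\Delta\leq 1$, with equality only if $\lambda=\kappa=0$ and $(x,y)$ is orthonormal. So $\mu$ has exactly one zero, given by $\lambda=\kappa=0$ and $(x,y)=b_0$.

On the wedge $S^s\vee S^s$ based at $(1,0)$, the map $\mu$ is the folding map. The zero lies in the open top cell of $S^s\times S^s$, which is attached by the Whitehead product of the two inclusions. Hence the restriction of $\mu/|\mu|$ to a small sphere around the zero represents $\pm w_s$.

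We compute this local class in a second way. Near the zero take coordinates $(\lambda,\kappa,\tau,b)\in\K^3\times B$, where $b=(e_1,e_2)$ and
\[
x=e_1\rho,\quad y=e_1\tau+e_2\rho',\quad \rho=(1-|\lambda|^2)^{1/2},\quad \rho'=(1-|\kappa|^2-|\tau|^2)^{1/2}.
\]
Trivialize $\xi$ over a small disc around $b_0$, and write $\mu$ in terms of the splitting $\K\oplus e_1\K\oplus e_2\K\oplus\xi_b$. This changes $\mu$ by a family of isometries parametrized by a disc, so it changes the local class at most by a constant isometry. The result is
\[
\big(\lambda\kappa-\rho\bar\tau,\ \tau\lambda+\rho\bar\kappa,\ \rho'\lambda,\ \rho\rho'\,v(b)\big).
\]
The first three entries are $(-\bar\tau,\bar\kappa,\lambda)$ up to terms of second order in $(\lambda,\kappa,\tau)$. So on a small neighbourhood the linear homotopy to $(-\bar\tau,\bar\kappa,\lambda,v(b))$ introduces no new zeros. The last map is the product of a real linear automorphism of $\K^3$ with $v$. Its local class is $\pm\Sigma^{3d}\theta(\sigma)$.
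\end{proof}

The second property comes from applying the lifting hypothesis to a complex built from the second stage of the James construction.

\begin{lemma}\label{factorlemma}
Suppose that the bundle lifts suspensions. Then there is a section $\sigma$ over $P$ such that $\theta(\sigma)$ factors as
\[
S^z\stackrel{c}{\longrightarrow}\Sigma (P'\wedge P')\stackrel{g}{\longrightarrow}S^q.
\]
\end{lemma}
\begin{proof}
Let $J_2\subset JP'\simeq\Omega P$ be the second stage of the James construction. There is a cofibration
\[
P'\longrightarrow J_2\stackrel{\pi}{\longrightarrow}P'\wedge P',
\]
and the evaluation map $\epsilon:\Sigma J_2\to P$ is a retraction onto $\Sigma P'\simeq P$. The cells of $JP'$ outside $J_2$ have dimension at least $3a-3$, which is greater than $z-1$ since $a\geq d+2$. So the adjoint of $\gamma$ compresses to a map $\gamma':S^{z-1}\to J_2$, and $\epsilon\circ\Sigma\gamma'=\gamma$.

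The complex $Y=J_2\cup_{\gamma'}e^z$ is finite and $2$-connected. As $\gamma$ is null homotopic in $B$, the map $\Sigma J_2\stackrel{\epsilon}{\to}P\subset B$ extends to $\Sigma Y\to B$. Choose a lift of this extension to $E$. Let $u$ be the restriction of the lift to $\Sigma J_2$, and let $\sigma$ be the section over $P$ obtained by restricting further. Since $u$ extends over $\Sigma Y$, we have $u\circ\Sigma\gamma'=0$.

Consider $\delta=\sigma\circ\epsilon-u$ in the group $[\Sigma J_2,E]$. It restricts to zero on $\Sigma P'$, so $\delta=g'\circ\Sigma\pi$ for some $g':\Sigma(P'\wedge P')\to E$. Moreover $p\circ\delta=0$. Since $\Sigma P'$ is a retract of $\Sigma J_2$, the Puppe sequence shows that $(\Sigma\pi)^\ast$ is injective on $[\Sigma(P'\wedge P'),B]$. Hence $p\circ g'=0$, and $g'=i\circ g$ for some $g$.

Precomposition with the suspension $\Sigma\gamma'$ is a homomorphism. Putting $c=\Sigma(\pi\circ\gamma')$, we obtain
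\[
i\circ\theta(\sigma)=\sigma\circ\gamma=\delta\circ\Sigma\gamma'=i\circ g\circ c .
\]
The conclusion follows from Lemma \ref{inheritlemma}(1).
\end{proof}

\section{Proof of Theorem \ref{threethm}}
\label{sec: three}
We first state the classical results that are needed. Write $\R P_m^{m+r}=\R P^{m+r}/\R P^{m-1}$, and write $\pi^S_\ast$ for stable homotopy groups. Notation for elements of the stable stems follows Toda \cite{To}.

\begin{enumerate}
\item[(F1)] For odd $s\neq 1,3,7$ the class $w_s$ has order two \cite{Ad1}. It generates the kernel of the stabilization map on $\pi_{2s-1}(S^s)$.

\item[(F2)] If $s+1$ is an odd multiple of $2^j$, then $S^s$ does not have $2^j$ independent vector fields \cite{SW}. If $w_s$ is an $r$-fold suspension and $s>2r$, then $S^s$ has $r$ independent vector fields \cite{J57}. Consequently $w_s$ is not a double suspension for $s\equiv 1\bmod 4$, $s\geq 5$, and is not an $8$-fold suspension for $s\equiv 7\bmod 16$, $s\geq 23$.

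\item[(F3)] For $j\leq 3m-3$ there is the metastable exact sequence \cite{J54, To}
\[
\pi_j(S^m)\stackrel{\Sigma^r}{\to}\pi_{j+r}(S^{m+r})\stackrel{H}{\to}\pi^S_{j-m}(\R P_m^{m+r-1})\stackrel{\mathsf P}{\to}\pi_{j-1}(S^m)\stackrel{\Sigma^r}{\to}\cdots .
\]
The homomorphism $H$ is induced by a map $\Omega^rS^{m+r}\to \Omega^\infty\Sigma^{\infty}\Sigma^m\R P_m^{m+r-1}$, so it commutes with composition on the right by $r$-fold suspensions. On classes carried by the bottom cell, $\mathsf P$ is composition with $w_m$.

\item[(F4)] For $m\equiv 1\bmod 4$ and $m\geq 5$, we have $\pi^S_{m+2}(\R P_m^{m+3})\cong\pi_{m+2}(V_{m+4,4})\cong\Z/8$ \cite{Pa}.

\item[(F5)] For $m\equiv 1\bmod 4$ and $m\geq 9$, the class $w_m\circ\eta^2=[\iota_m,\eta_m^2]$ is nonzero; see \cite{Hi, Ma} and the summary in \cite{GM}.
\end{enumerate}

For the rest of the section we suppose that the bundle \eqref{threeeq} lifts suspensions.

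\subsection{Case I: $\K=\R$}
The main point is a lower bound for the order of a desuspension of the Whitehead square.

\begin{lemma}\label{reallemma}
Let $N\equiv 3\bmod 4$ and $N\geq 11$. If $\theta\in\pi_{2N-4}(S^{N-3})$ satisfies $\Sigma^3\theta=\pm w_N$, then $4\theta\neq 0$.
\end{lemma}
\begin{proof}
Put $m=N-2$, and let $G$ be the kernel of $\Sigma^4$ on $\pi_{2m+1}(S^m)$. By (F3) and (F4), $G$ is the image of
\[
\mathsf P:\ \Z/8\cong\pi^S_{m+2}(\R P_m^{m+3})\longrightarrow\pi_{2m+1}(S^m).
\]
The class $\eta^2$ on the bottom cell is killed by $2$, and it has nonzero image by (F5). It is therefore the element of order two in $\Z/8$. So $\mathsf P$ is injective and $G\cong\Z/8$.

By (F1), the group $\Sigma^2G$ has order at most two, so $\Sigma^2$ vanishes on $2G$. The class $\Sigma\theta$ lies in $G$, and $\Sigma^2(\Sigma\theta)=\pm w_N\neq 0$. Hence $\Sigma\theta$ generates $G$, and $4\theta\neq 0$.
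\end{proof}

\begin{proof}[Proof of Theorem \ref{threethm} in Case I]
We have to exclude all $N\geq 5$ other than $7$.

If $N=5$, then Lemma \ref{inheritlemma}(1) says that $\pi_6(S^2)\cong\Z/12$ injects into $\pi_6(V_{5,3})\cong\pi_6(SO(5))=0$, which is absurd.

If $N\geq 6$ is even, then by Lemma \ref{inheritlemma}(2) the bundle $V_{N-1,2}\to S^{N-2}$ has a section. This would be a nowhere zero vector field on an even dimensional sphere.

Let $N\geq 9$ be odd, and let $\theta=\theta(\sigma)=g\circ c$ be given by Lemma \ref{factorlemma}. Here $s=N$, and $\Sigma^3\theta=\pm w_N$ by Lemma \ref{whiteheadlemma}. So $N\equiv 3\bmod 4$ by (F2). Since $N$ is odd, $P'$ is a mod $2$ Moore space. The class $c$ lies in the stable range, and the identity of the mod $2$ Moore spectrum has order $4$. Thus $4c=0$ and $4\theta=0$, contradicting Lemma \ref{reallemma}.
\end{proof}

\subsection{Case II: $\K=\CC$}
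Let $N\geq 4$. Now $q=2N-5$, $z=2q+5$ and $s=2N+1$. The first restriction on $N$ is the usual Chern character condition, as in \cite{AT}.

\begin{lemma}\label{congruencelemma}
If the bundle has a section over $P$, then $N\equiv 3\bmod 8$.
\end{lemma}
\begin{proof}
In the standard cell structure of $E=O_{N,3}$, the cellular boundary maps vanish and the $(2N-1)$-skeleton is $\Sigma(\CC P^{N-1}/\CC P^{N-4})$ \cite{J76}. The fibre inclusion and the section give a map $S^q\vee P\to E$. It compresses to a homology equivalence onto this skeleton, which therefore retracts onto its bottom sphere.

Put $r=N-3$. Let $x\in H^2(\CC P^{N-1};\Z)$ be a generator, and let $y$ be the class in $K$-theory with Chern character $e^x-1$. The group $\widetilde K(\CC P^{N-1}/\CC P^{N-4})$ has basis $y^r,y^{r+1},y^{r+2}$. By the retraction, it contains an element with Chern character $x^r$. So
\[
\big(\log(1+y)\big)^r\equiv y^r\Big(1-\frac r2\,y+\frac{r(3r+5)}{24}\,y^2\Big)\mod y^{r+3}
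\]
has integer coefficients. Thus $r$ is even, $3r+5$ is odd, and $8$ divides $r$.
\end{proof}

The next lemma takes the place of Lemma \ref{reallemma}.

\begin{lemma}\label{complexlemma}
Let $N\equiv 3\bmod 8$ and $N\geq 11$. If $\theta\in\pi_{2q+5}(S^q)$ satisfies $\Sigma^6\theta=\pm w_s$, then $\theta\circ\eta$ is not of the form $\beta\circ\nu$ with $\beta\in\pi_{2q+3}(S^q)$.
\end{lemma}
\begin{proof}
Let $M=S^0\cup_2e^1$ be the Moore spectrum. Since $\pi^S_4=\pi^S_5=0$, we have $\pi_5(M)=0$. We claim that composition with $\eta$ is injective on $\pi_7(M)$. Consider the exact sequences
\[
0\longrightarrow\pi^S_t/2\longrightarrow\pi_t(M)\longrightarrow\{\alpha\in\pi^S_{t-1}\mid 2\alpha=0\}\longrightarrow 0 .
\]
By \cite{To}, the group $\pi^S_6\cong\Z/2$ is generated by $\nu^2$, the group $\pi_7^S/2\cong\Z/2$ is generated by the Hopf class, and $\pi^S_8\cong\Z/2\oplus\Z/2$ is the direct sum of $\pi^S_7\circ\eta\cong\Z/2$ and the subgroup generated by $\varepsilon$. So the nonzero element of $\pi^S_7/2$ is not killed by $\eta$. If an element of $\pi_7(M)$ projects to $\nu^2$, then its composite with $\eta$ is the image of an element of the Toda bracket $\langle 2,\nu^2,\eta\rangle$. This bracket is the coset $\varepsilon+\pi_7^S\circ\eta$ \cite{To}, which does not contain zero. The claim follows.

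Apply (F3) with $m=q-2$ and $r=2$. Since $q$ is odd, $\R P_{q-2}^{q-1}$ is a mod $2$ Moore space. Since $q\geq 17$, for $t\leq 8$ we get exact sequences
\[
\pi_{2q-4+t}(S^{q-2})\stackrel{\Sigma^2}{\longrightarrow}\pi_{2q-2+t}(S^q)\stackrel{H}{\longrightarrow}\pi_t(M).
\]
Suppose that $\theta\circ\eta=\beta\circ\nu$. Then $H(\beta)\in\pi_5(M)=0$, so $H(\theta)\circ\eta=H(\beta)\circ\nu=0$. The claim gives $H(\theta)=0$. Hence $\theta$ is a double suspension and $w_s$ is an $8$-fold suspension. But $s=2N+1\equiv 7\bmod 16$ and $s\geq 23$, contrary to (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{threethm} in Case II]
Suppose that $N\geq 4$, and let $\theta=g\circ c$ be given by Lemma \ref{factorlemma}. By Lemma \ref{congruencelemma}, $N\equiv 3\bmod 8$, so $N\geq 11$. Since $N$ is odd, the upper cell of $P$ is attached by $\eta$. So stably $\Sigma(P'\wedge P')$ is $\Sigma^{z-2}C\wedge C$, where $C=S^0\cup_\eta e^2$. The class $c\circ\eta$ lies in the stable range and may be regarded as an element of $\pi_3(C\wedge C)$.

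We have $\pi_1(C)=0$. Since $\eta^2\neq 0$, the group $\pi_3(C)$ is generated by the image of the generator $\nu$ of $\pi_3^S\cong\Z/24$ on the bottom cell. The cofibration $C\to C\wedge C\to\Sigma^2C$ shows that the same is true of $\pi_3(C\wedge C)$. It follows that
\[
\theta\circ\eta=g\circ c\circ\eta=\beta\circ\nu,
\]
where $\beta$ is a multiple of the restriction of $g$ to the bottom sphere $S^{z-2}=S^{2q+3}$. This contradicts Lemmas \ref{whiteheadlemma} and \ref{complexlemma}.
\end{proof}

\subsection{Case III: $\K=\HH$}
In this case there is not even a section over $P$.

\begin{proof}[Proof of Theorem \ref{threethm} in Case III]
The lifting property gives a section over $P$. Its restriction to $S^a$ is a section of $O_{N-1,2}\to S^{4N-5}$, which exists only if $24$ divides $N-1$ \cite{J76}. Then $s=4N+3\equiv 7\bmod 16$ and $s\geq 103$. By Lemma \ref{whiteheadlemma}, $w_s$ is a $12$-fold suspension. This contradicts (F2).
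\end{proof}

\section{Proof of Theorem \ref{mainthm}}
\label{sec: main}
Theorem \ref{threethm} leaves the real fibrations with $n-l=5$ to be examined.

\begin{lemma}\label{sevenlemma}
Let $\K=\R$, $l\geq 2$ and $n-l=5$. If \eqref{stiefeleq} lifts suspensions, then $(n,k,l)=(7,3,2)$ or $(8,4,3)$.
\end{lemma}
\begin{proof}
If $k\geq l+2$, then $V_{6,3}\to S^5$ has a section by Lemma \ref{inheritlemma}(2). But $S^5$ does not have two independent vector fields. So $k=l+1$.

If $l\geq 4$, then $V_{9,5}\to V_{9,4}$ lifts suspensions by the same lemma. By (F4), $\pi_7(V_{9,4})\cong\Z/8$. A generator extends over the Moore space $S^7\cup_8e^8$, and lifting the extension produces an element of order $8$ in $\pi_7(V_{9,5})$. On the other hand, consider the exact sequence
\[
\pi_7(SO(4))\longrightarrow\pi_7(SO(9))\longrightarrow\pi_7(V_{9,5})\longrightarrow\pi_6(SO(4)).
\]
The first group is finite and the second is infinite cyclic. So the torsion of $\pi_7(V_{9,5})$ injects into $\pi_6(SO(4))\cong\Z/12\oplus\Z/12$, which has no element of order $8$. Hence $l=2$ or $3$.
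\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
If there is a cross-section $\sigma$, then the loop product of $\Omega i$ and $\Omega\sigma$ is a homotopy equivalence. The listed fibrations have cross-sections. For $(k,l)=(n,n-1)$ they are given by $SO(n)\subset O(n)$ and $SU(n)\subset U(n)$. In the other two cases they are given by the two-fold vector product on $\R^7$ and the three-fold vector product on $\R^8$ \cite{Ec, Zv}.

Conversely, suppose that \eqref{stiefeleq} is decomposable. We cannot have $\K=\R$ and $n-l=2$, for then $\pi_2(O_{n,k})\cong\pi_2(SO(n))=0$ while $\pi_2(O_{n,l})\cong\Z$. By Proposition \ref{liftprop} the fibration lifts suspensions.

Let $l=1$. If $dn-1\geq 4$, then the identity of the base $S^{dn-1}$ lifts, and this is a cross-section. The base $S^2$ has just been excluded. The remaining bases are $S^1$ and $S^3$, over which the complex and quaternionic multiplications provide cross-sections.

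Let $l\geq 2$ and put $N=n-l+2$. By Lemma \ref{inheritlemma}(2) the bundle $O_{N,3}\to O_{N,2}$ lifts suspensions, and we have seen that $(\K,N)\neq(\R,4)$. By Theorem \ref{threethm} there are two possibilities. Either $N=3$ and $\K=\R$ or $\CC$, which means that $(k,l)=(n,n-1)$; or $(\K,N)=(\R,7)$, and Lemma \ref{sevenlemma} applies. In both cases the fibration is one of those listed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{productcor}]
There are homeomorphisms $O(n)\cong S^0\times SO(n)$ and $U(n)\cong S^1\times SU(n)$. By Theorem \ref{mainthm}, it remains to show that $E\not\simeq S^4\times B$ when $E\to B$ is $V_{7,3}\to V_{7,2}$ or $V_{8,4}\to V_{8,3}$.

In both cases $B$ is $4$-connected, and $\pi_5(B)\cong\Z/2$ is generated by $S^5=V_{6,1}\subset B$. In $S^4\times B$ this class does not lie in $\pi_4\circ\eta$, and its Whitehead product with a generator of $\pi_4$ is zero. We show that $\pi_5(E)$ contains no such class.

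Because of the cross-section, $i_\ast$ is injective and $\pi_4(E)\cong\Z$ is generated by $i$. Moreover $\pi_5(E)=\{0,\,i\eta,\,\alpha,\,\alpha+i\eta\}$, where $\alpha$ is the restriction of the cross-section to $S^5$. Over $S^5$ the bundle is the unit tangent bundle, and $\alpha$ reduces its structure group to $SO(4)$. Let $\zeta\in\pi_4(SO(4))$ be the clutching class. Its image in $\pi_4(S^3)$ is nonzero, since $S^5$ does not have two independent vector fields.

By \cite{JW} we have $[\alpha,i]=\pm i\circ J(\zeta)$, where $J:\pi_4(SO(4))\to\pi_8(S^4)$ is the $J$-homomorphism. The Hopf invariant of $J(\zeta)$ is, up to sign, the four-fold suspension of the image of $\zeta$ in $\pi_4(S^3)$ \cite{Wh50}. So it is the nonzero element of $\pi_8(S^7)$. The Hopf invariant of $[\eta_4,\iota_4]=w_4\circ\eta$ is $2\eta=0$. Therefore both $[\alpha,i]$ and $[\alpha+i\eta,i]$ are nonzero.
\end{proof}

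\end{document}
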